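\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ui}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\dist}{dist}

\title[Higher order topological mixing]
{Higher order topological mixing of IETs and substitutions:\\
Typical failure and exact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the order of topological mixing for interval exchange transformations (IETs),
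translation flows and substitutions. For every irreducible permutation, we prove that
Lebesgue almost every IET $T$, and also a residual set of them, satisfies
\[
\liminf_{N\to\infty}\ \sup_{x\in[0,1)}\
\min\big(|T^N(x)-x|,\,|T^{-N}(x)-x|\big)=0. \tag{A1}
\]
Hence a typical IET is not topologically mixing of order $3$, whatever the number $d$ of
intervals. Failure was previously known at order $d^2+1$. For generic IETs of
non-degenerate type with $d\geq4$, order $3$ is best possible. On every translation surface
of genus $g\geq2$, the flow in almost every direction fails to be topologically mixing of
order $6g-5$.

In the opposite direction, for each $k\geq2$ we construct a primitive substitution on two
letters which is topologically mixing of order $k$ and not of order $k+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf\large Introduction}

Let $T$ be an invertible map of a topological space $X$, and let $k\geq2$. The map $T$ is
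\emph{topologically mixing of order $k$} if, for all nonempty open sets $U_1,\dots,U_k$,
there is $G$ such that
\begin{equation}\label{eq:kmix}
T^{-n_1}U_1\cap\dots\cap T^{-n_k}U_k\neq\emptyset
\quad\text{whenever } n_{i+1}-n_i\geq G \text{ for all } i<k.
\end{equation}
Order $2$ is ordinary topological mixing. Dekking and Keane \cite{DK} and Goodman and Marcus
\cite{GM} showed in 1978 that order $2$ does not imply order $3$. (For measure-theoretic
mixing the implication is Rokhlin's problem, and a positive solution is announced in \cite{OAI}.)

Two classical families contain topologically mixing systems, but none that is
topologically mixing of all orders:
\begin{itemize}
\item primitive substitutions, by Dekking and Keane \cite{DK};
\item interval exchange transformations (IETs), by Chaika \cite{Ch}, who showed that an exchange of
$d$ intervals is never topologically mixing of order $d^2+1$.
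\end{itemize}
These theorems leave two questions open. Does a typical IET have any mixing of higher order?
Which orders occur for substitutions? We answer both.

A typical IET is not topologically mixing of order $3$ (Theorem~\ref{thm:iet}). This holds
for every irreducible permutation, in the sense of measure and in the sense of category.
The failure occurs along three-term progressions: there is a sequence $N_j\to\infty$ such that,
for any two sets $U,V$ at positive distance,
\[
T^{N_j}U\cap V\cap T^{-N_j}U=\emptyset\qquad\text{for all large } j.
\]
Together with a theorem of Chaika and Fickenscher \cite{CF}, this shows that a generic IET of
non-degenerate type on at least four intervals has order exactly $2$ (Corollary~\ref{cor:generic}).

Order $3$ also fails for the vertical flow on almost every translation surface. For an
arbitrary translation surface, and hence for billiards in a rational polygon, we obtain a
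bound linear in the genus, valid in almost every direction (Theorem~\ref{thm:flow}). All of these
results come from one geometric obstruction, described in Section~\ref{sec:bands}.

Finally, every finite order occurs for substitutions, already on two letters
(Theorem~\ref{thm:sub}). So the theorem of Dekking and Keane admits no uniform bound. We know
of no earlier example of a primitive substitution which is topologically mixing of order $3$.

The results are stated and compared with earlier work in Section~\ref{sec:results}, and
proved in Sections~\ref{sec:pfiet}--\ref{sec:pfsub}.

\section{\bf\large Notation and Definitions}

\subsection{Orders of Mixing}
We abbreviate ``topologically mixing of order $k$'' to \emph{$k$-mixing}. Here $k$ counts the
open sets in \eqref{eq:kmix}, whereas \cite{GM} counts the gaps. A $(k+1)$-mixing map is $k$-mixing.
A map has \emph{order exactly $k$} if it is $k$-mixing and not $(k+1)$-mixing. For flows the
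same definitions apply with real times.

\subsection{Translation Surfaces}
A translation surface $M$ is taken together with a finite nonempty set $\Sigma$ containing
its cone points. The other points of $\Sigma$ are called \emph{marked}. A \emph{saddle connection} is a
straight segment which meets $\Sigma$ exactly in its endpoints. The upward vertical flow
$\phi_t$ is considered on the \emph{regular} points, those whose whole trajectory avoids
$\Sigma$. A direction is \emph{periodic with $c$ cylinders} if the saddle connections in this
direction cut $M$ into $c$ flat cylinders.

The group $\SL$ acts on each stratum of surfaces of area one. Write
$g_t=\mathrm{diag}(e^t,e^{-t})$, and let $r_\theta$ be the rotation by $\theta$. We use four
known facts.
\begin{itemize}
\item[(F1)] On each connected component of a stratum, marked points allowed, $g_t$ is ergodic
for a finite invariant measure which is of Lebesgue class in period coordinates
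\cite{Ma,V82,V86}.
\item[(F2)] Each such component contains a surface whose vertical direction is periodic with one
cylinder \cite{KZ}; see also \cite{Zo}.
\item[(F3)] For every $M$ of genus at least $2$ without marked points, the closure of $\SL M$
in its stratum contains a surface with a periodic direction \cite{SW}.
\item[(F4)] For every such $M$ and almost every $\theta$, the orbit $(g_tr_\theta M)_{t\geq0}$
equidistributes for a probability measure whose support is the closure of $\SL M$ \cite{CE,EMM}.
\end{itemize}
Fact (F2) is usually stated without marked points. The general case follows, because marked
points can be moved onto the boundary of the cylinder without leaving the component. On a
torus, one moves them all onto a single closed leaf.

\subsection{Words and Substitutions}
The letters of a word $w$ are $w[0],\dots,w[|w|-1]$. A map from letters to nonempty words is
extended to words by concatenation. A substitution $\sigma$ is \emph{primitive} if some power
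of it sends each letter to a word containing all letters. Its \emph{language} consists of
the subwords of the images of letters under powers of $\sigma$. Its subshift $X_\sigma$ is
the set of two-sided sequences all of whose subwords lie in the language. The left shift is
denoted by $S$. For primitive $\sigma$ the system $(X_\sigma,S)$ is minimal, and each word of
the language occurs in each of its points.

For a finite family of real numbers $\rho=(\rho_i)$, put $\spr(\rho)=\max\rho_i-\min\rho_i$.
The standard basis of $\Z^k$ is $e_1,\dots,e_k$, and $\one=e_1+\dots+e_k$.

\section{\bf\large Bands and an Obstruction to Mixing}\label{sec:bands}

The surface will be cut into long thin annuli which a vertical trajectory leaves only rarely.
We allow the boundary of an annulus to be a broken line. This lets the annuli cover the
whole surface even after a perturbation, which matters because topological mixing
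is sensitive to every trajectory.

\begin{defi}
Let $h,u>0$. Let $f<F$ be continuous, piecewise linear, strictly decreasing functions on $\R$ with
$f(y+h)=f(y)-u$ and $F(y+h)=F(y)-u$. The quotient of the strip
\[
\{(x,y)\mid f(y)\leq x\leq F(y)\}
\]
by the translation $(x,y)\mapsto(x-u,y+h)$ is called a \emph{band} of height $h$.
\end{defi}

\begin{defi}\label{def:dec}
A \emph{decomposition of $M$ into $c$ bands} is a finite family of saddle connections with
disjoint interiors, whose union contains $\Sigma$ and cuts $M$ into bands
$(f_i,F_i,h_i,u_i)$, $1\leq i\leq c$, such that
\begin{equation}\label{eq:slow}
F_i(y+4h)>f_i(y)\quad\text{for all } i,y,\qquad\text{where } h=h_1+\dots+h_c.
\end{equation}
The strip coordinates are required to be translation coordinates of $M$.
The decomposition is \emph{$\eps$-thin} if, for all $i$,
\[
F_i-f_i\leq\eps,\qquad |f_i'|,\,|F_i'|\leq\eps,\qquad h_i\geq1/\eps.
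\]
The surface is \emph{$c$-banded} if it has an $\eps$-thin decomposition into $c$ bands for every $\eps>0$.
\end{defi}

Being $c$-banded is unaffected by rescaling $M$.

\begin{thm}\label{thm:band}
The vertical flow on a $c$-banded surface is not $(2c+1)$-mixing.
\end{thm}

The next proposition supplies banded surfaces.

\begin{prop}\label{prop:open}
Suppose that the vertical direction of $M_0$ is periodic with $c$ cylinders. Then the stratum
of $M_0$ has an open subset $\cO$, meeting $\SL M_0$, with the following property: if
$g_tM\in\cO$ for arbitrarily large $t$, then $M$ is $c$-banded.
\end{prop}

\begin{cor}\label{cor:typical}
In each stratum, marked points allowed, the $1$-banded surfaces contain a $G_\delta$ set of full measure.
\end{cor}

Given a decomposition, a \emph{crossing} of a regular trajectory is a time at which it lies on
one of the saddle connections of the decomposition.

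\begin{lem}\label{lem:cross}
Two distinct crossings of a regular trajectory are more than $4h$ apart.
\end{lem}

\begin{proof}
The saddle connections are not vertical, so the crossings are isolated. Between consecutive
crossings the trajectory lies in one band. Lift it to the strip. Both $x-f_i(y)$ and
$x-F_i(y)$ increase strictly along it. So it enters at a point $(f_i(y),y)$ and leaves at a
point $(F_i(y'),y')$, with $F_i(y')=f_i(y)$. By \eqref{eq:slow}, $y'>y+4h$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:band}]
Fix nonempty open sets $U,V$ at positive distance in the flat metric. Take an
$\eps$-thin decomposition with $\eps<\dist(U,V)$. Let $0=s_0<s_1<\dots<s_{2c}$ have the
successive gaps
\[
h_1,\dots,h_c,\ h_1,\dots,h_c .
\]
Thus $s_c=h$ and $s_{2c}=2h$.

Let $z$ be regular. By Lemma~\ref{lem:cross}, one of the intervals $(0,h)$, $(h,2h)$ contains
no crossing. Over its closure the trajectory of $z$ lifts to a single strip, say the $i$-th.
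This closed interval contains times $s_{l-1}$ and $s_l=s_{l-1}+h_i$. The corresponding lifted points are
$(x,y)$ and $(x,y+h_i)$. The first represents the same point of $M$ as $(x-u_i,y+h_i)$.
The strip meets the line at height $y+h_i$ in a segment of length at most $\eps$. Hence
\[
\dist(\phi_{s_{l-1}}z,\phi_{s_l}z)\leq\eps .
\]
So no regular point has $\phi_{s_l}z\in U$ for all even $l$ and $\phi_{s_l}z\in V$ for all
odd $l$. All gaps are at least $1/\eps$, and $\eps$ is arbitrarily small.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:open}]
Let the cylinders have widths $w_i$ and circumferences $h_i$, and put $h=\sum h_i$. Choose
$\eta>0$ with $4h\eta<\min w_i$. The shear $(x,y)\mapsto(x-\eta y,y)$ takes $M_0$ to a surface
$M_1$ which is decomposed into $c$ bands, with
\[
f_i(y)=-\eta y,\qquad F_i(y)=w_i-\eta y .
\]

Triangulate each band by adding saddle connections across it. Every surface near $M_1$ in the
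stratum is obtained by slightly changing the edge vectors of this triangulation and keeping
the gluings. The triangles of the $i$-th band then still form an annulus. Its universal
cover develops onto the region between two broken lines, which have a common period vector
and are close to the original lines over one period.

The conditions $f_i<F_i$, $f_i'<0$, $F_i'<0$ and \eqref{eq:slow} are strict inequalities,
and by periodicity they need only be checked for $y$ in a compact interval. So they persist.
We obtain a neighborhood $\cO$ of $M_1$ and a constant $C$ such that every surface in $\cO$
has a $C$-thin decomposition into $c$ bands.

Now let $g_tM\in\cO$ with $t\geq0$, and apply $g_{-t}$ to the decomposition. Widths are
multiplied by $e^{-t}$, the derivatives $f_i',F_i'$ by $e^{-2t}$, and heights by $e^t$.
Condition \eqref{eq:slow} is preserved. Thus $M$ has a $Ce^{-t}$-thin decomposition.
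\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:typical}]
In each component, (F2) and Proposition~\ref{prop:open} give a nonempty open set $\cO$ for
$c=1$. The set $\bigcap_{n}\bigcup_{t>n}g_{-t}\cO$ is a $G_\delta$. It has full measure in the
component by (F1).
\end{proof}

\section{\bf\large Results on IETs, Flows and Substitutions}\label{sec:results}

\subsection{Background on IETs}
Let $\ui=[0,1)$. Let $\pi$ be a permutation of $\{1,\dots,d\}$, $d\geq2$, and let
$\ell=(\ell_1,\dots,\ell_d)$ lie in the simplex $\Delta$ of positive probability vectors. Cut
$\ui$ into consecutive half-open intervals $\ui_1,\dots,\ui_d$ of lengths $\ell_1,\dots,\ell_d$.
The IET $T=T_{\ell,\pi}$ is
\[
T(x)=x-\sum_{j<i}\ell_j+\sum_{\pi(j)<\pi(i)}\ell_j,\qquad x\in\ui_i .
\]
We assume that $\pi$ is \emph{irreducible}, that is, it preserves no set $\{1,\dots,j\}$ with
$j<d$. If the $\ell_i$ are rationally independent, then $T$ is minimal \cite{Ke}.

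No IET is mixing for Lebesgue measure \cite{Ka}, while almost every IET which is not a rotation
is weakly mixing \cite{AF}. Boshernitzan and Chaika \cite{BC} proved that no exchange of three
intervals is topologically mixing, by finding times at which the displacement $T^n(x)-x$ takes
boundedly many values. Chaika \cite{Ch} constructed a topologically mixing exchange of four
intervals. Chaika and Fickenscher \cite[Theorem~1]{CF} proved that if $d\geq4$ and the Rauzy class of $\pi$
is non-degenerate in their sense, then $T_{\ell,\pi}$ is topologically mixing for a residual
set of $\ell$. The permutation $(4\,3\,2\,1)$ is an example.

\subsection{Absence of $3$-Mixing for Typical IETs}

\begin{thm}\label{thm:iet}
Let $\pi$ be irreducible. For all $\ell$ in a residual subset of $\Delta$ of full Lebesgue
measure, there is a sequence $N_j\to\infty$ such that $T=T_{\ell,\pi}$ satisfies
\begin{equation}\label{eq:three}
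\sup_{x\in\ui}\ \min\big(|T^{N_j}(x)-x|,\ |T^{-N_j}(x)-x|\big)\longrightarrow0 .
\end{equation}
In particular, $T$ is not $3$-mixing.
\end{thm}

Intersecting with the residual set of \cite{CF} gives the following.

\begin{cor}\label{cor:generic}
Let $d\geq4$ and let $\pi$ lie in a non-degenerate Rauzy class. Then $T_{\ell,\pi}$ has order
exactly $2$ for a residual set of $\ell$.
\end{cor}

\begin{rem}
Almost every IET is rigid \cite{V84}: along a sequence of times, $T^N(x)$ is close to $x$
outside a set of small measure. This does not obstruct topological mixing, since the small set
may supply all the required intersections. In \eqref{eq:three} there is no exceptional
set. The minimum cannot be dropped, because $\sup_x|T^N(x)-x|\to1$ for a topologically mixing IET.

Our proof produces a cyclic approximation in the sense of Katok and Stepin \cite{KaS}, with
the extra property that along each orbit the errors are far apart. Chaika's bound $d^2+1$,
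which holds for every IET, rests instead on the towers of \cite{Ka}.
\end{rem}

\subsection{Translation Flows and Billiards}
Let $M$ have area one, genus $g\geq2$ and no marked points. Let $c(M)$ be the least number
of cylinders in a periodic direction of a surface in the closure of $\SL M$. It is well
defined by (F3). The core curves of the cylinders are disjoint, essential and pairwise
non-homotopic, so $c(M)\leq3g-3$.

\begin{thm}\label{thm:flow}\

\noindent{\rm(1)} In each stratum, for a residual set of surfaces of full measure, the vertical
flow is not $3$-mixing.

\noindent{\rm(2)} For every $M$ as above, the flow in almost every direction is not
$(2c(M)+1)$-mixing. In particular it is not $(6g-5)$-mixing.
\end{thm}

The billiard flow of a rational polygon, restricted to the invariant surface of a typical
direction, is the translation flow on the unfolding of the polygon. So (2) applies to every
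rational polygon whose unfolding has genus $g\geq2$.

\subsection{Substitutions of Every Order}

\begin{thm}\label{thm:sub}
For every $k\geq2$ there is a primitive substitution $\sigma$ on two letters such that
$(X_\sigma,S)$ is $k$-mixing and not $(k+1)$-mixing.
\end{thm}

\begin{rem}
Kenyon, Sadun and Solomyak \cite{KSS} characterized $2$-mixing for primitive substitutions on
two letters whose second eigenvalue does not have modulus $1$. Our examples have second
eigenvalue $1$. They are built from words whose lengths differ by the same constant at all
levels. This device goes back to Chacon's spacers \cite{Cha} and is also present in the
example of \cite{DK}. The use of a random word to create independence is in the spirit of
Ornstein \cite{Or}.
\end{rem}

\section{\bf\large Proof of Theorem \ref{thm:iet}}\label{sec:pfiet}

We use Masur's suspension \cite{Ma}. For $\ell\in\R_+^d$ and $v\in\R^d$, put $\zeta_i=(\ell_i,v_i)$. Draw
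two broken lines from the origin. The first has sides $\zeta_1,\dots,\zeta_d$, and the second has
sides $\zeta_{\pi^{-1}(1)},\dots,\zeta_{\pi^{-1}(d)}$. Let $\cP$ be the open set of pairs
$(\ell,v)$ for which the first line lies strictly above the second, except at their common
endpoints. Every $\ell$ occurs in $\cP$: by irreducibility, one may take $v_i=\pi(i)-i$.

For $(\ell,v)\in\cP$, glue the two copies of each side. This gives a translation surface $M(\ell,v)$,
with $\Sigma$ the image of the vertices. The sides form a basis of $H_1(M,\Sigma;\Z)$, so
$(\ell,v)$ are period coordinates on a stratum, possibly with marked points.

Let $\ell\in\Delta$, and let $\Gamma\subset M(\ell,v)$ be the union of the sides. Parametrize
$\Gamma\setminus\Sigma$ by the abscissa on the upper line. Then the first return map of the
vertical flow to $\Gamma$ is $T=T_{\ell,\pi}$.

\begin{lem}\label{lem:rungs}
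Let $\ell\in\Delta$ and suppose that $M(\ell,v)$ is $1$-banded. Then for every sufficiently small
$\eps>0$ there is $N\geq1$ such that
\begin{equation}\label{eq:eps}
\min\big(|T^N(x)-x|,\ |T^{-N}(x)-x|\big)\leq2\eps\qquad\text{for all } x\in\ui .
\end{equation}
\end{lem}

\begin{proof}
Let $K=\max(1,\max_i|v_i|/\ell_i)$ and $\eps\leq1/(2K)$. Take an $\eps$-thin decomposition
with one band $(f,F,h,u)$. Note that $h\geq2$.

The sides of $\Gamma$ have slopes at most $K$ in absolute value. The saddle connections
of the decomposition have slopes at least $2K$ in absolute value. So they cut the sides into
finitely many segments, which we call \emph{rungs}. Let $N$ be the number of rungs.

Lift a rung to the strip and traverse it at unit horizontal speed to the right. Both $x-f(y)$
and $x-F(y)$ increase at rate at least $1-\eps K\geq1/2$. So the lift runs from the left boundary
of the strip to the right boundary. Its horizontal extent is at most $2\eps$, and its vertical
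extent is at most $2\eps K\leq1$.

The lifts of all rungs form a locally finite family. They are disjoint in the open strip, and each
separates the two ends of the strip. Number them from bottom to top as $J_n$, $n\in\Z$. The
deck translation takes $J_n$ to $J_{n+N}$. A vertical segment in the open strip meets each
$J_n$ at most once, and transversally. Hence the lifts which it meets have consecutive indices and
are met in monotone order.

Consider a regular trajectory between two consecutive crossings. By Lemma~\ref{lem:cross}, it lifts
to a vertical segment whose heights fill an interval $(y,y')$ with $y'-y>4h$. Every rung has at
least two lifts lying entirely at heights in $(y,y')$, and the segment must meet each of them.
We have shown:
\begin{equation}\label{eq:count}
\text{between consecutive crossings, a trajectory meets $\Gamma$ at least $2N$ times.}
\end{equation}

Now let $x\in\ui$ be a regular point whose $T$-orbit avoids the endpoints of the rungs. This excludes
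only countably many points. Consider the arcs of its trajectory from $T^{-N}(x)$ to $x$ and from
$x$ to $T^N(x)$. Suppose that both contain a crossing. Between the last crossing before $x$ and
the first one after $x$, the trajectory then meets $\Gamma$ only at points $T^n(x)$ with $|n|<N$.
This contradicts \eqref{eq:count}.

So one of the two arcs stays in the interior of the band. Its lift joins two segments $J_n$ whose
indices differ by $N$. Its endpoints therefore lie on the same rung, and their abscissas differ
by at most $2\eps$. This proves \eqref{eq:eps} outside a countable set. Since $T^N$ and
$T^{-N}$ are right continuous, \eqref{eq:eps} holds everywhere.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:iet}]
Rescale $M(\ell,v)$ to area one and apply Corollary~\ref{cor:typical}. This gives a $G_\delta$
subset of $\cP$ of full measure, invariant under scaling, on which $M(\ell,v)$ is $1$-banded.
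By scale invariance, its intersection with the slice $\{(\ell,v)\in\cP\mid\ell\in\Delta\}$ is a
$G_\delta$ of full measure in the slice, and hence is residual there.

Each fiber $\{v\mid(\ell,v)\in\cP\}$ is open and nonempty. By the theorems of Fubini and of
Kuratowski and Ulam, the set of $\ell\in\Delta$ for which some $M(\ell,v)$ is $1$-banded has full
measure and is residual. It remains so if we also require the $\ell_i$ to be rationally
independent.

For such $\ell$, apply Lemma~\ref{lem:rungs} with $\eps_j\to0$, obtaining integers $N_j$. As $T$ has
no periodic points, for each fixed $N$ the functions $|T^{\pm N}(x)-x|$ take finitely many values,
all positive. Hence $N_j\to\infty$, and \eqref{eq:three} follows.

Finally, let $U,V\subset\ui$ be nonempty open sets at positive distance. For large $j$, no
$x\in V$ has both $T^{-N_j}(x)\in U$ and $T^{N_j}(x)\in U$. So \eqref{eq:kmix} fails for the
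sets $U,V,U$ and the times $-N_j,0,N_j$.
\end{proof}

\section{\bf\large Proof of Theorem \ref{thm:flow}}

Part (1) follows from Corollary~\ref{cor:typical} and Theorem~\ref{thm:band}, since a set of full
measure in a stratum is dense.

For (2), let $c=c(M)$. After a rotation, the closure of $\SL M$ contains a surface $M_0$ whose
vertical direction is periodic with $c$ cylinders. The open set $\cO$ of
Proposition~\ref{prop:open} meets $\SL M_0$, so it meets this closure. It therefore has positive
mass for the measure in (F4). Hence, for almost every $\theta$, we have $g_tr_\theta M\in\cO$ for
arbitrarily large $t$. For these $\theta$ the surface $r_\theta M$ is $c$-banded, and
Theorem~\ref{thm:band} applies. Lastly, $2c+1\leq6g-5$. \qed

\section{\bf\large Proof of Theorem \ref{thm:sub}}\label{sec:pfsub}

The points of our subshift will be concatenations, at each level $m$, of $k$ words called tiles.
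One tile is longer than the others by a constant $D$ which does not depend on $m$. Given $k$
distant positions, we first arrange that they lie in tiles of $k$ different types. Each further
level then allows us to move one position by $D$ within its tile while the others stay fixed.
This gives $k$-mixing. With $k+1$ positions two of the types must coincide, and this prevents
$(k+1)$-mixing.

Throughout, $k\geq2$ is fixed, $\cA=\{1,\dots,k\}$ and $\delta=1/(4k)$.

\subsection{Rich Words}

\begin{lem}\label{lem:round}
For every $H>0$ and every family of at most $K$ real numbers $\rho_i$, there are integers $j_i$ with
$\spr(\rho_i-j_iH)\leq(1-1/K)H$.
\end{lem}

\begin{proof}
The images of the $\rho_i$ in $\R/H\Z$ miss an open arc of length $H/K$. Lift the complementary
closed arc to $\R$.
\end{proof}

\begin{defi}
A family $(w_a)_{a\in I}$ of words over $\cA$, all of length $q$, is \emph{rich} if the following
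holds. Let $E\subset I\times\Z$ have at most $2k$ elements, with second coordinates of spread at
most $(1-\delta)q$. Let $b\colon E\to\cA$ be any map. Then there is $s\in\Z$ such that
\[
0\leq j+s<q\quad\text{and}\quad w_a[j+s]=b(a,j)\qquad\text{for all }(a,j)\in E.
\]
A single word is \emph{rich} if the family consisting of that word is rich.
\end{defi}

\begin{lem}\label{lem:B}
For all large $r$ there is a rich word $B$ of length $R=kr+1$ in which the letter $k$ occurs
exactly $r$ times.
\end{lem}

\begin{proof}
Choose the letters of $B$ independently and uniformly. The number $r$ is a mode of the binomial
distribution with parameters $R$ and $1/k$. So the letter $k$ occurs exactly $r$ times with
probability at least $1/(R+1)$.

In checking richness we may translate $E\subset\Z$ so that $\min E=0$. There are then at most
$(kR)^{2k}$ pairs $(E,b)$. Fix one. For large $R$, at least $R/(5k)$ integers $s$ satisfy
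$E+s\subset[0,R)$. Since $E-E$ has at most $4k^2$ elements, we can choose at least $R/(20k^3)$ of
these integers so that the sets $E+s$ are disjoint. They give independent trials, each of which
succeeds with probability at least $k^{-2k}$. So $B$ fails to be rich with probability at most
\[
(kR)^{2k}\,(1-k^{-2k})^{R/(20k^3)} .
\]
This is less than $1/(R+1)$ for large $R$.
\end{proof}

\subsection{The Substitution}
Put
\[
\nu=32k^3,\qquad H_0=\nu+k\nu^2+k+1 .
\]
Choose $r\equiv1\pmod{H_0}$ so large that Lemma~\ref{lem:B} applies and $R=kr+1\geq4k^3\nu^2$. Let $B$
be given by that lemma. Let $A$ be the word $1\,2\cdots k$, and put $D=R-k$.

The two-letter alphabet is $\{\alpha,\beta\}$. Define $\kappa(\alpha)=A$ and $\kappa(\beta)=B$. For
$a\in\cA$, define
\[
\iota(a)=\Big(\prod_{t=0}^{\nu-1}\beta\,\alpha^{a(2t+1)}\Big)\,\alpha^{(k-a)\nu^2}\,Z_a\,\alpha,
\qquad
Z_a=\begin{cases}\beta^k,&a<k,\\ \alpha^R,&a=k,\end{cases}
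\]
where the product is a concatenation in increasing order of $t$. Set
\[
\sigma=\iota\circ\kappa\quad\text{on }\{\alpha,\beta\},\qquad\qquad
\tau=\kappa\circ\iota\quad\text{on }\cA .
\]
Each $\iota(a)$ contains both $\alpha$ and $\beta$, so $\sigma$ is primitive. We shall show that
$X=X_\sigma$ has order exactly $k$.

For $a<k$ the word $\iota(a)$ has $k\nu^2+1$ letters $\alpha$ and $\nu+k$ letters $\beta$. The word
$\iota(k)$ has $R$ more letters $\alpha$ and $k$ fewer letters $\beta$. Write $\chi(a)=1$ if $a=k$,
and $\chi(a)=0$ otherwise. Counting gives:
\begin{itemize}
\item[(a)] $|\iota(a)|=H_0+D\chi(a)$.
\item[(b)] All words $\tau(a)$ have the same length $q=(\nu+k)R+k(k\nu^2+1)$, and
$q\leq(\nu+k+1)R$.
\item[(c)] The letter $k$ occurs in $\tau(a)$ exactly $p+\chi(a)$ times, where
$p=(\nu+k)r+k\nu^2+1$.
\item[(d)] All words $\tau(a)$ begin with $B$ and end with $A$.
\end{itemize}

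\begin{lem}\label{lem:rich}
The family $(\tau(a))_{a\in\cA}$ is rich.
\end{lem}

\begin{proof}
By the definition of $\iota$, for $0\leq t<\nu$ the word $\tau(a)$ contains a copy of $B$ starting at
position
\begin{equation}\label{eq:copy}
tR+kat^2 .
\end{equation}

Let $E$ and $b$ be as in the definition of richness. By Lemma~\ref{lem:round}, we can write $j=tR+\rho$
for each $(a,j)\in E$, with integers $t,\rho$, so that $\spr(\rho)\leq(1-2\delta)R$. We may
assume that the least $t$ is $0$. By (b), and since $\delta\nu=8k^2$, every $t$ satisfies
\[
t\leq(1-\delta)(\nu+k+1)+1\leq\nu-8k^2+k+2<\nu-4k^2 .
\]

To each element of $E$ attach the polynomial $\psi(u)=\rho-ka(t+u)^2$. Its coefficients determine
$a$, $t$ and $\rho$. So distinct elements have distinct polynomials, and two of these agree at no more than two
values of $u$. As $2\binom{2k}{2}<4k^2$, there is an integer $u\in[0,4k^2]$ at which all the values
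$\psi(u)$ are distinct. For this $u$ we have $0\leq t+u<\nu$, and the values $\psi(u)$ have spread at most
\[
(1-2\delta)R+k^2\nu^2\leq(1-\delta)R .
\]

Since $B$ is rich, there is $s'$ such that $0\leq\psi(u)+s'<R$ and $B[\psi(u)+s']=b(a,j)$ for all
$(a,j)\in E$. Put $s=uR+s'$. Then
\[
j+s=(t+u)R+ka(t+u)^2+(\psi(u)+s').
\]
By \eqref{eq:copy}, $\tau(a)[j+s]=b(a,j)$.
\end{proof}

\subsection{Tiles}
The \emph{tile} of level $m\geq0$ and type $a\in\cA$ is the word
\[
W_m(a)=\iota(\tau^m(a))=\sigma^m(\iota(a)).
\]
The tile $W_{m+1}(a)$ is the concatenation of the $q$ tiles $W_m(\tau(a)[j])$, $0\leq j<q$. By
(a)--(c) and induction,
\begin{equation}\label{eq:len}
|W_m(a)|=H_m+D\chi(a),\qquad H_{m+1}=qH_m+pD .
\end{equation}
Let $P_m(a,j)$ be the position in $W_{m+1}(a)$ at which the tile with index $j$ starts. Then
\begin{equation}\label{eq:pos}
0\leq P_m(a,j)-jH_m\leq qD .
\end{equation}
By (d), all tiles of level $m+1$ begin with the same tile of level $m$, and all end with the same tile
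of level $m$.

Since $\sigma^{m+1}(\alpha)=W_m(1)\cdots W_m(k)$, all tiles belong to the language of $\sigma$. For
$m'>m$, the words $\sigma^{m'}(\alpha)$ and $\sigma^{m'}(\beta)$ are concatenations of tiles of
level $m$. By compactness, so is every point of $X$. Also, $W_m(a)$ contains $\sigma^m(\alpha)$ and
$\sigma^m(\beta)$, so each word of the language occurs in all tiles of sufficiently high level.

\begin{lem}\label{lem:residue}
For every word $w$ of the language there is $L$ with the following property. For all $x\in X$ and
$n\in\Z$, the word $w$ occurs in $x$ at position $n+lD$ for some integer $0\leq l\leq L$.
\end{lem}

\begin{proof}
We have $D=k(r-1)+1\equiv1\pmod{kH_0}$. Since $R\equiv k\pmod D$, (b) gives $q\equiv kH_0\pmod D$.
So $H_0$ and $q$ are coprime to $D$. By \eqref{eq:len}, so is every $H_m$.

Choose $m$ such that $w$ occurs in all tiles of level $m-1$. Then $w$ occurs at one and the same
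position in all tiles of level $m$. Decompose $x$ into tiles of level $m$. Their lengths are
congruent to $H_m$ modulo $D$. Hence the first $D$ tiles starting after $n$ start in all residue classes
modulo $D$. One of them contains $w$ at a position congruent to $n$, and this position lies between $n$ and
$n+(D+1)(H_m+D)$.
\end{proof}

\subsection{Mixing of Order $k$}
Fix $m_0$ with $H_{m_0}\geq2kqD$. Let $n_1<\dots<n_k$ be integers.

\begin{defi}
A \emph{placement} of level $m$ is a pair $(a,\rho)\in\cA^k\times\Z^k$ for which there is $x\in X$
such that, for every $i$, the tile $W_m(a_i)$ occurs in $x$ at position $n_i-\rho_i$.
A vector $\rho$ is \emph{$m$-narrow} if $\spr(\rho)\leq(1-2\delta)H_m$.
\end{defi}

Shifting $x$ and subdividing tiles give two rules.
\begin{itemize}
\item[(P1)] If $(a,\rho)$ is a placement, then so is $(a,\rho+t\one)$ for every $t\in\Z$.
\item[(P2)] Let $(a,\rho)$ be a placement of level $m+1$, and let $0\leq j_i<q$. Then the
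letters $\tau(a_i)[j_i]$ and the integers $\rho_i-P_m(a_i,j_i)$ form a placement of level $m$.
\end{itemize}

\begin{lem}\label{lem:descent}
Let $m\geq m_0$, let $a\in\cA^k$, and let $\rho$ be $(m+1)$-narrow. Then there is $j\in\Z^k$ such that:
\begin{enumerate}
\item[\rm(1)] $\spr(j)+1\leq(1-\delta)q$;
\item[\rm(2)] if $s\in\Z$ and $0\leq j_i+s<q$ for all $i$, then the vector
$\big(\rho_i-P_m(a_i,j_i+s)\big)_i$ is $m$-narrow.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:round}, choose $j$ with $\spr(\rho-H_mj)\leq(1-4\delta)H_m$. Since
$H_{m+1}\leq(q+1)H_m$, we get
\[
\spr(j)\leq(1-2\delta)(q+1)+1\leq(1-2\delta)q+2 .
\]
This gives (1), because $\delta q\geq3$. By \eqref{eq:pos}, the vector in (2) has spread at most
$(1-4\delta)H_m+qD\leq(1-2\delta)H_m$.
\end{proof}

The next lemma assigns tiles of different types to the $k$ positions.

\begin{lem}\label{lem:distinct}
Let $m\geq m_0$ and suppose that $n_{i+1}-n_i\geq H_m$ for all $i<k$. Then there is a placement
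$(a,\rho)$ of level $m$ such that $\rho$ is $m$-narrow and $a_1,\dots,a_k$ are distinct.
\end{lem}

\begin{proof}
Call a placement $(a,\rho)$ of level $m'$ \emph{good} if $\rho$ is $m'$-narrow and
\[
a_i=a_l\quad\Longrightarrow\quad n_i-\rho_i=n_l-\rho_l .
\]
For all large $m'$, the choice $a_i=1$, $\rho_i=n_i$ is a good placement.

Suppose that $(a,\rho)$ is good at level $m'+1$, where $m'\geq m_0$. Take $j$ from
Lemma~\ref{lem:descent}. The set $E=\{(a_i,j_i)\mid 1\leq i\leq k\}$ has at most $k$ elements, so there is an
injective map $b\colon E\to\cA$. Let $s$ be given by richness, and apply (P2) with the indices
$j_i+s$. The new vector is $m'$-narrow. If the new letters with indices $i$ and $l$ agree, then $a_i=a_l$ and
$j_i=j_l$. The two old tiles then start at the same position, and so do the two new ones. Thus the
new placement is good.

By descending induction there is a good placement of level $m$. If it had $a_i=a_l$ with
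$i\neq l$, then $|n_i-n_l|=|\rho_i-\rho_l|<H_m$, contrary to the hypothesis.
\end{proof}

Once the types are distinct, the coordinates can be moved independently.

\begin{lem}\label{lem:cube}
Let $m\geq m_0$ and $1\leq i\leq k$. Let $a$ have distinct letters, let $\rho$ be $(m+1)$-narrow, and let
$Q\subset\Z^k$. Suppose that $(a,\rho+z)$ is a placement of level $m+1$ for every $z\in Q$. Then there are
$b\in\cA^k$ with distinct letters and an $m$-narrow $\rho'$ such that $(b,\rho'+z)$ is a placement of level
$m$ for every $z\in Q+\{0,De_i\}$.
\end{lem}

\begin{proof}
Choose $b$ with distinct letters and $b_i=k$. Take $j$ from Lemma~\ref{lem:descent}. The $2k$ pairs
$(a_l,j_l)$ and $(a_l,j_l+1)$ are distinct, and their second coordinates have spread at most
$(1-\delta)q$. By richness there is $s$ such that
\[
\tau(a_l)[j_l+s]=\tau(a_l)[j_l+s+1]=b_l\qquad(1\leq l\leq k).
\]
Put
\[
\rho'_l=\rho_l-P_m(a_l,j_l+s+1),\qquad \rho''_l=\rho_l-P_m(a_l,j_l+s).
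\]
The vector $\rho'$ is $m$-narrow by Lemma~\ref{lem:descent}(2). Also $\rho''_l-\rho'_l=|W_m(b_l)|$, so
\eqref{eq:len} gives
\[
\rho''=\rho'+H_m\one+De_i .
\]
Let $z\in Q$. By (P2), both $(b,\rho'+z)$ and $(b,\rho''+z)$ are placements of level $m$. By (P1), so is
$(b,\rho'+z+De_i)$.
\end{proof}

\begin{prop}\label{prop:lower}
The system $(X,S)$ is $k$-mixing.
\end{prop}

\begin{proof}
Let $w_1,\dots,w_k$ be words of the language. It suffices to find $G$ such that, whenever all gaps
$n_{i+1}-n_i$ are at least $G$, some $x\in X$ contains $w_i$ at position $n_i$ for every $i$.

Let the integer $L$ satisfy Lemma~\ref{lem:residue} for all the $w_i$. Choose $m\geq m_0$ with
\begin{equation}\label{eq:room}
2\delta H_m\geq LD+\max_i|w_i|,
\end{equation}
and put $G=H_{m+kL}$.

Suppose that all gaps are at least $G$. Apply Lemma~\ref{lem:distinct} at level $m+kL$. Starting from
$Q=\{0\}$, apply Lemma~\ref{lem:cube} $kL$ times, using each index $i$ exactly $L$ times. We obtain
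$a\in\cA^k$ and an $m$-narrow $\rho$ such that
\[
(a,\rho+Dl)\ \text{ is a placement of level } m\ \text{ for every } l\in\{0,\dots,L\}^k .
\]
By (P1) we may assume that $\min\rho_i=0$. Then \eqref{eq:room} gives $\rho_i+LD+|w_i|\leq H_m$ for
all $i$.

The tile $W_m(a_i)$ occurs in a point of $X$. By Lemma~\ref{lem:residue} and the last inequality, $w_i$
occurs inside this tile at position $\rho_i+l_iD$ for some $0\leq l_i\leq L$. Let $x$ realize the
placement $(a,\rho+Dl)$ with $l=(l_1,\dots,l_k)$. Then $W_m(a_i)$ occurs in $x$ at $n_i-\rho_i-l_iD$. So $w_i$ occurs
in $x$ at $n_i$.
\end{proof}

\subsection{Absence of Mixing of Order $k+1$}

\begin{prop}\label{prop:upper}
The system $(X,S)$ is not $(k+1)$-mixing.
\end{prop}

\begin{proof}
The system is minimal, $2$-mixing, and has more than one point. So it has no periodic points.
Fix $y\in X$. Choose $L$ so large that $S^iy$ and $S^{l+e}y$ differ somewhere on $[-L,L]$ whenever
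$0\leq i<l\leq k$ and $0\leq e\leq kD$. For $0\leq i\leq k$, let $U_i$ be the set of points which agree
with $S^iy$ on $[-L,L+kD]$. We show that
\begin{equation}\label{eq:empty}
\bigcap_{i=0}^kS^{-iH_m}U_i=\emptyset\qquad\text{whenever } H_{m-1}\geq L+kD .
\end{equation}

Suppose that $x$ lies in the intersection. Decompose $x$ into tiles of level $m$. Let
$t_0<t_1<\dots<t_k$ be the starting positions of the tile containing position $0$ and of the next $k$
tiles. Then
\[
-H_m-D<t_0\leq0,\qquad t_i=t_0+iH_m+c_i,\qquad 0=c_0\leq c_1\leq\dots\leq c_k\leq kD .
\]
Two of these $k+1$ tiles, with indices $i<l$, have the same type. All tiles of level $m$ share a
prefix and a suffix of length $H_{m-1}$. Therefore
\[
x[t_i+n]=x[t_l+n]\qquad\text{for } -H_{m-1}\leq n<H_m+H_{m-1}.
\]

Put $n^*=iH_m-t_i$. Then $-kD\leq n^*<H_m+D$, so the last equality holds whenever $|n-n^*|\leq L$.
Moreover $t_l+n^*=lH_m+e$, where $e=c_l-c_i\in[0,kD]$. Thus $S^{iH_m}x$ and $S^{lH_m+e}x$ agree on
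$[-L,L]$. On that interval the first agrees with $S^iy$, and the second agrees with $S^{l+e}y$. This
contradicts the choice of $L$ and proves \eqref{eq:empty}. Since $H_m\to\infty$, the proposition follows.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} prove Theorem~\ref{thm:sub}.

\section{\bf\large Questions}

The following problems are not settled by our arguments.

\medskip
{\bf Problem 1.} Is there a translation surface on which the flow in almost every direction is $3$-mixing?

By Theorem~\ref{thm:flow}, such a surface must have $c(M)\geq2$. The regular octagon is a natural
candidate. We do not claim that the bound $2c(M)+1$ is sharp.

\medskip
{\bf Problem 2.} How does the largest order of an exchange of $d$ intervals grow with $d$?

It is at most $d^2$ by \cite{Ch}. By Theorem~\ref{thm:iet}, orders above $2$ are confined to a meager set
of measure zero.

\medskip
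{\bf Problem 3.} Is there an algorithm which computes the exact order of a given primitive substitution?

\end{document}
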